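\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ddt}{\frac{\d}{\d t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xb}{\overline{x}}
\newcommand{\mb}{\overline{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp thresholds for the Fisher infinitesimal model\\ without variability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a sexual population in which each newborn receives the mean of the traits of its parents, and individuals die at a trait-dependent rate~$m$. Frouvelle and Taing proved that Dirac masses are locally stable where~$m$ exceeds its infimum by less than~$\frac12$, and that well-prepared solutions converge to a self-similar profile. We show that the stability threshold is~$1$, and we remove the smallness conditions on the data. If all the barriers of~$m$ are lower than~$1$, for instance if~$m$ is convex, every solution with enough moments converges to a Dirac mass. Conversely, every barrier higher than~$1$ gives rise to stationary states which are not Dirac masses. The value~$\frac12$ is the exact threshold for convergence to the self-similar profile in Fourier distance. Between~$\frac12$ and~$1$, for a confining rate with a single minimizer, the rescaled solution is asymptotically periodic in time.
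\end{abstract}

\section{Introduction}

\subsection{The population model}

This paper concerns the large time behavior of a population with sexual reproduction, described by a nonnegative measure~$f(t)$ on the trait space~$\R$ which solves
\begin{equation}\label{model}
\partial_t f=B_0[f]-m(x)f,\qquad f(0)=f^0.
\end{equation}
Here~$m$ is the selection rate. Mates are chosen uniformly and the offspring is placed at the midpoint of its parents: for a test function~$\phi$,
\[
\int\phi\,B_0[f]=\frac1\rho\iint\phi\Big(\frac{x+x'}2\Big)f(\d x)f(\d x'),\qquad \rho=\int f.
\]
We write~$g=f/\rho$ for the normalized population, $\xb$ for its mean and~$M_2$ for its variance. The standardized profile~$\gamma(t)$ is the image of~$g(t)$ under~$x\mapsto(x-\xb)/\sqrt{M_2}$.

\bigskip

When~$m$ is constant, \eqref{model} is a one-dimensional inelastic Maxwell model. The variance is then proportional to~$e^{-t/2}$, and~$\gamma(t)$ converges to
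\[
\gamma_\infty(x)=\frac{2}{\pi(1+x^2)^2},\qquad \widehat{\gamma_\infty}(\xi)=(1+|\xi|)e^{-|\xi|},
\]
see~\cite{BMP,PT}. The convergence is measured in the Fourier distances of~\cite{GTW},
\[
d_s(\gamma_1,\gamma_2)=\sup_{\xi\ne0}\frac{|\widehat{\gamma_1}(\xi)-\widehat{\gamma_2}(\xi)|}{|\xi|^s},\qquad 2<s<3,
\]
and holds with rate~$\lambda_s=1-\frac s4-2^{1-s}>0$. Data with heavy tails lead instead to mixtures of stable laws~\cite{BCG,BL}.

The model with selection was studied by Frouvelle and Taing~\cite{FT}, for locally Lipschitz rates which are bounded below and grow at most quadratically. They proved that~$\delta_a$ is stable in the Wasserstein distance~$W_4$ if~$m(a)<\inf m+\frac12$. Their main result~\cite[Theorem 1.4]{FT} states that, near such a Dirac mass, $d_s(\gamma,\gamma_\infty)=O(e^{-\lambda_st})$ for~$s$ in some range, provided that the initial ratio between a high centered moment and the variance is small. They left open what happens above~$\frac12$. We know of no later progress on this question.

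Adding Gaussian noise to the trait of the offspring gives the Fisher infinitesimal model~\cite{BEV}. For small noise, concentrated solutions have been obtained under the weaker condition~$m(a)<\inf m+1$ in~\cite{CGP,Pat,GHM,HM}, and this discrepancy is pointed out in~\cite{FT}. Hillairet and Mirrahimi~\cite{HM} show that the condition is essentially necessary for concentrated steady states. They also expect non-concentrated ones for a deep symmetric double well. For a time-discrete model with noise and strongly convex selection, convergence to equilibrium is proved in~\cite{CPS}.

\bigskip

We show that the two thresholds govern different phenomena. When~$g$ is close to~$\delta_a$, a rare trait~$x$ declines at the relative rate~$1+m(x)-m(a)$, and produces offspring near~$\frac{x+a}2$ at rate~$2$. The fittest rare traits therefore vanish at rate~$1-\Delta$, where~$\Delta=m(a)-\inf m$. Stability requires this rate to be positive. The profile~$\gamma_\infty$ appears in Fourier distance only if it exceeds the rate~$\frac12$ at which the variance of the bulk decays.

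Our main tool is a one-sided moment taken beyond a moving level. The speed of the level absorbs the nonlinear part of~$B_0$, so that no closeness to a Dirac mass is needed. A second tool is a localized variance, which bounds~$M_2$ from below for arbitrary data. The contraction argument in the distance~$d_s$ is taken from~\cite{PT,FT}, and the use of high moments to improve decay rates already appears in~\cite{FT}.

\bigskip

Section~\ref{sec-general} contains the one-sided estimate. Section~\ref{sec-longtime} deals with the decay of moments, stability and global convergence. The convergence to~$\gamma_\infty$ is studied in Section~\ref{sec-profile}, and the range~$\frac12\le\Delta<1$ in Section~\ref{sec-beyond}.

\subsection{Assumptions and main results}

The following assumption holds throughout. It places no upper bound on~$m$.

\begin{assumption}
The rate~$m$ is locally Lipschitz and bounded below. The initial datum~$f^0$ is a nonzero finite nonnegative measure with a finite moment of some real order~$p\ge2$.
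\end{assumption}

Let~$I$ be the smallest closed interval containing the support of~$f^0$. We will see that it is the support of~$f(t)$ for all~$t>0$. For~$a\in I$ we set
\begin{equation}\label{def-Delta}
\Delta(a)=m(a)-\inf_Im,\qquad
\Delta_p(a)=\max\Big\{\Delta(a),\ m(a)-\liminf_{x\in I,\,|x|\to\infty}m(x)+2^{1-p}\Big\}.
\end{equation}
Lower limits and infima over empty sets are~$+\infty$. Thus~$\Delta\le\Delta_p\le\Delta+2^{1-p}$. We say that~$m$ is \emph{confining on~$I$} if the lower limit in~\eqref{def-Delta} is~$+\infty$, which includes the case of a bounded~$I$. In that case~$\Delta_p=\Delta$.

We call~$\delta_a$ \emph{stable for~$W_p$} if~$\sup_{t\ge0}W_p(g(t),\delta_a)\to0$ as~$W_p(g(0),\delta_a)\to0$.

\begin{theorem}\label{thm-stability}
Let~$a\in\R$, and let~$\Delta(a)$ and~$\Delta_p(a)$ be computed with~$I=\R$.
\begin{itemize}
\item[(i)] If~$\Delta_p(a)<1$, then~$\delta_a$ is stable for~$W_p$. Every solution starting close enough to~$\delta_a$ converges exponentially fast in~$W_p$ to a Dirac mass.
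\item[(ii)] If~$\Delta(a)>1$, then~$\delta_a$ is unstable for~$W_p$, whatever the value of~$p$.
\item[(iii)] If~$m$ has finite or infinite limits at~$\pm\infty$ and~$\Delta_p(a)>1$, then~$\delta_a$ is unstable for~$W_p$.
\end{itemize}
\end{theorem}

So~$m(a)<\inf m+1$ implies stability for all large~$p$, and for all~$p\ge2$ if~$m$ is confining. If~$m$ tends to its infimum at infinity, the exact threshold is~$\frac12$ in~$W_2$ and~$\frac78$ in~$W_4$.

\bigskip

The global behavior depends on the height of the highest barrier of~$m$,
\[
H=\sup\big\{m(x_1)-\max(m(x_0),m(x_2))\ :\ x_0\le x_1\le x_2\text{ in }I\big\}.
\]
We have~$H=0$ for convex, monotone or single-well rates, however steep they are.

\begin{theorem}\label{thm-global}
\begin{itemize}
\item[(i)] Suppose that~$H+2^{1-p}<1$, or that~$H<1$ and~$m$ is confining on~$I$. Then~$g(t)$ converges weakly to a Dirac mass~$\delta_a$, with~$\Delta(a)\le1$.
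\item[(ii)] Suppose that~$x_0<x_1<x_2$ and~$m(x_1)>1+\max(m(x_0),m(x_2))$. Then there is a solution for which~$g$ is independent of time, is supported in~$[x_0,x_2]$, has mean~$x_1$, and is not a Dirac mass.
\end{itemize}
\end{theorem}

The next theorem gives the range of validity of the main result of~\cite{FT}. It applies to every solution that concentrates.

\begin{theorem}\label{thm-profile}
Suppose that~$g(0)$ is not a Dirac mass and that~$g(t)\to\delta_a$ weakly. Let~$s\in(2,3)$, $\Delta=\Delta(a)$ and~$\Delta_p=\Delta_p(a)$.
\begin{itemize}
\item[(i)] If~$p\ge3$ and~$\Delta_p<\frac12$, then~$e^{t/2}M_2(t)$ has a finite positive limit, and
\[
d_s(\gamma(t),\gamma_\infty)\le
\begin{cases}
Ce^{-\lambda_st}&\text{if }\Delta_p<2^{1-s},\\
e^{-(1-\frac s4-\Delta_p)t+o(t)}&\text{if }\Delta_p\ge2^{1-s}.
\end{cases}
\]
The second bound is an equality when~$\Delta_p=\Delta$.
\item[(ii)] If~$\Delta>1-\frac s4$, then~$\limsup_{t\to\infty}d_s(\gamma(t),\gamma_\infty)=+\infty$.
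\end{itemize}
In particular, if~$p\ge3$ and~$m$ is confining on~$I$, then~$d_s(\gamma(t),\gamma_\infty)\to0$ for some~$s\in(2,3)$ if and only if~$\Delta<\frac12$.
\end{theorem}

The hypotheses of~\cite[Theorem 1.4]{FT} imply that~$g$ concentrates and that~$\Delta_p<\frac12$ for an even integer~$p\ge6$. They are therefore covered by~(i), although we do not track how the constants depend on the data.

\bigskip

For~$\frac12\le\Delta<1$ we set~$\lambda=1-\Delta$, and define~$\alpha\in(1,2]$ by~$2^{1-\alpha}=\Delta$. Let~$F$ be the Laplace transform of the probability measure on~$[0,\infty)$, with mean~$1$, such that
\begin{equation}\label{eq-F}
\lambda zF'(z)=F(z)-F(2^{-\alpha}z)^2.
\end{equation}
This is the mixing law of~\cite{BCG} and~\cite[Proposition 2.1]{BL}. Its construction is recalled in Lemma~\ref{lem-F}. For~$\alpha=2$ we have~$F(\xi^2/2)=\widehat{\gamma_\infty}(\xi)$.

\begin{theorem}\label{thm-beyond}
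Suppose that~$p\ge3$, that~$m$ is confining on~$I$ with~$m\le C(1+|x|^{p-3})$ on~$I$, and that~$m$ has a unique minimizer~$b$ in~$I$. Suppose that~$g(t)\to\delta_a$ weakly, with~$\frac12\le\Delta(a)<1$. Set~$\Theta(\xi)=\xi^2/2$ if~$\alpha=2$, and otherwise
\[
\Theta(\xi)=\sum_{k\in\mathbb Z}2^{\alpha k}\Big(1-i2^{-k}(b-a)\xi-e^{-i2^{-k}(b-a)\xi}\Big).
\]
Then there is a scale~$\sigma(t)=e^{-\lambda t/\alpha+o(t)}$, with~$\sigma(t+\tau)/\sigma(t)\to e^{-\lambda\tau/\alpha}$ for every~$\tau$, such that, locally uniformly in~$\xi$,
\begin{equation}\label{eq-limit}
\int e^{-i\xi(x-\xb(t))/\sigma(t)}g(t,\d x)-F\Big(\sigma(t)^\alpha\,\Theta\big(\xi/\sigma(t)\big)\Big)\underset{t\to\infty}\longrightarrow0.
\end{equation}
\end{theorem}

At~$\Delta=\frac12$ the profile~$\gamma_\infty$ thus survives as a weak limit. For~$\Delta>\frac12$ the second term of~\eqref{eq-limit} is a mixture of semistable laws, and it depends on~$\sigma$ only through~$\log_2\sigma$ modulo~$1$. The rescaled solution approaches a cycle of period~$\alpha\log2/\lambda$, and no rescaling gives a nondegenerate limit (Remark~\ref{rk-types}). Halving causes similar cycles in the linear equal mitosis equation~\cite{BDG}.

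\begin{remark}
Take~$m(x)=x^2$ and any datum with~$I=\R$ and a finite fifth moment. Then~$g(t)\to\delta_a$ with~$|a|\le1$, and by Theorem~\ref{thm-stability} the possible limits~$a$ are dense in~$[-1,1]$. The profile converges exponentially to~$\gamma_\infty$ if~$|a|<2^{-1/2}$. It is asymptotically periodic if~$2^{-1/2}<|a|<1$.
\end{remark}

We do not treat the equality cases~$\Delta_p=1$ in Theorem~\ref{thm-stability} and~$H=1$ in Theorem~\ref{thm-global}. Nor do we identify the profile when~$\Delta=1$, or when~$\Delta\ge\frac12$ and~$m$ has several minimizers.

\section{General results}\label{sec-general}

\subsection{Weak formulation and growth of the total mass}

By~\cite[Theorem 1.1]{FT}, when~$m$ is measurable and bounded below there is a unique family of finite nonnegative measures~$f(t)$, continuous in total variation, such that
\begin{equation}\label{duhamel}
f(t)=e^{-mt}f^0+\int_0^te^{-m(t-\tau)}B_0[f(\tau)]\,\d\tau.
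\end{equation}
It is the limit of the Picard iterates. By convexity, $B_0$ does not increase the moment of order~$p$. This moment is therefore locally bounded in time, uniformly along the iterates, and hence also for~$f$. Fubini's theorem turns~\eqref{duhamel} into
\[
f(t)+\int_0^tmf(\tau)\,\d\tau=f^0+\int_0^tB_0[f(\tau)]\,\d\tau.
\]
Testing against~$1+|x|^p$ shows that~$\int|m|(1+|x|^p)f$ is locally integrable in time. Consequently~$(1+|x|^p)f(t)$ is locally absolutely continuous in total variation, and~\eqref{model} may be tested against any Borel function which is~$O(1+|x|^p)$. All the differential relations below hold almost everywhere, for locally absolutely continuous functions.

With~$\mb=\int mg$, we have
\begin{equation}\label{eq-g}
\rho'=(1-\mb)\rho,\qquad \partial_tg=B_0[g]-(1+m-\mb)g.
\end{equation}
Throughout the paper, $y$ stands for~$x-\xb(t)$ and~$N_\beta=\int|y|^\beta g$, so that~$N_2=M_2$. From~\eqref{eq-g},
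\begin{equation}\label{eq-moments}
\xb'=-\int y(m-\mb)g,\qquad M_2'=-\frac12M_2-\Sigma,\qquad\text{where }\Sigma=\int y^2(m-\mb)g.
\end{equation}
Adding a constant to~$m$ does not change~$g$. So when~$g(t)\to\delta_a$, we may translate and assume that~$a=0$ and~$m(0)=0$.

\begin{lemma}\label{lem-basic}
\begin{itemize}
\item[(i)] For~$t>0$, the support of~$g(t)$ is~$I$.
\item[(ii)] Let~$J$ be an interval such that~$g(t)(J)\ge1-\eps\ge\frac12$ for~$t\in[t_0,t_1)$. Then, for these times, $\rho(t)\ge\frac12\rho(t_0)e^{(1-\eps-\sup_Jm)(t-t_0)}$.
\item[(iii)] If~$g(t)\to\delta_a$ weakly, then~$\rho(t)=e^{(1-m(a))t+o(t)}$. Moreover, for every neighborhood~$U$ of a point~$x_0\in I$,
\begin{equation}\label{far-lower}
g(t)(U)\ge e^{-(1+m(x_0)-m(a))t-o(t)}.
\end{equation}
In particular~$\Delta(a)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
The Picard iterates are supported in~$I$. The closed set~$\bigcap_{t>0}\operatorname{supp}f(t)$ contains~$\operatorname{supp}f^0$ and is stable under midpoints, by~\eqref{duhamel}. This gives~(i).

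Since~$J$ is convex, $B_0[f](J)\ge g(J)f(J)$. Hence~$\ddt f(J)\ge(1-\eps-\sup_Jm)f(J)$, which gives~(ii).

In~(iii), the lower bound on~$\rho$ follows from~(ii). The upper bound holds because~$\liminf\mb\ge m(a)$. Finally, $f(t)(U')\ge e^{-(t-1)\sup_{U'}m}f(1)(U')$ for arbitrarily small neighborhoods~$U'$ of~$x_0$, and~$f(1)(U')>0$ by~(i).
\end{proof}

\subsection{A one-sided estimate on the tails}

The statements of this subsection and of Subsection~\ref{sec-edge} remain valid if~$I$ is replaced by a larger closed interval. Each has a mirror image for the left tail. For~$c_0\in\R$ we set
\[
\mu_+(c_0)=\min\Big\{\inf_{I\cap[c_0,\infty)}m,\ \liminf_{x\in I,\,x\to+\infty}m(x)-2^{1-p}\Big\}.
\]

\begin{lemma}\label{lem-tail}
Let~$c_0,\omega\in\R$ and~$0<\kappa<\omega+\mu_+(c_0)$. There exist~$q>p$, $r\ge1$ and~$K>0$, depending only on~$m,p,I,c_0,\omega,\kappa$, with the following property. Set
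\[
\psi(u)=u_+^q\,(1+u_+/r)^{p-q}.
\]
Suppose that~$\rho(t)\ge\frac12\rho(t_0)e^{\omega(t-t_0)}$ on~$[t_0,t_1)$. Let~$c\ge c_0$ and~$\Psi=\int\psi(x-c)g(t_0)$. Then, for~$t\in[t_0,t_1)$,
\[
\int\psi\big(x-c-K(\Psi^{1/q}+\Psi)\big)g(t)\le2\Psi e^{-\kappa(t-t_0)}.
\]
\end{lemma}

Note that~$\psi(u)\le\min(u_+^q,r^{q-p}u_+^p)$, and that~$\psi(u)$ is comparable to~$u^p$ on~$[\delta,\infty)$ for every~$\delta>0$.

\begin{proof}
Let~$\mu=\kappa-\omega<\mu_+(c_0)$. We choose successively
\begin{itemize}
\item $r_0>0$ such that~$m\ge\mu+2^{1-p}$ on~$I\cap[c_0+r_0,\infty)$,
\item $q>p$ such that~$m\ge\mu+2^{2-q}$ on~$I\cap[c_0,\infty)$,
\item $r\ge1$ such that~$(1+r_0/r)^{q-p}\le2$.
\end{itemize}
For~$u>0$, the ratio
\[
\frac{2\psi(u/2)}{\psi(u)}=2^{1-q}\Big(\frac{1+u/r}{1+u/(2r)}\Big)^{q-p}
\]
is at most~$2^{1-p}$, and it is at most~$2^{2-q}$ when~$u\le r_0$. Hence, for all~$x\in I$ and all levels~$\widetilde c\ge c_0$,
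\begin{equation}\label{psi-linear}
2\psi\Big(\frac{x-\widetilde c}2\Big)\le(m(x)-\mu)\,\psi(x-\widetilde c).
\end{equation}

Next, $p\psi(u)\le u\psi'(u)\le q\psi(u)$, so~$\psi(u)/u$ is nondecreasing. For~$0\le v\le u$ and~$u>0$, the mean value theorem gives
\[
\psi\Big(\frac{u+v}2\Big)-\psi\Big(\frac u2\Big)\le\frac{qv}2\,\frac{\psi(u)}u\le\frac q2\,v\,\psi'(u).
\]
Since~$\psi$ is nondecreasing, it follows that for all real~$u,v$,
\begin{equation}\label{psi-nonlinear}
\psi\Big(\frac{u+v}2\Big)\le\psi\Big(\frac u2\Big)+\psi\Big(\frac v2\Big)+\frac q2\big(v_+\psi'(u)+u_+\psi'(v)\big).
\end{equation}

We now let the level move according to
\[
c'(t)=q\int(x-c(t))_+\,g(t),\qquad c(t_0)=c.
\]
The right-hand side is Lipschitz in~$c(t)$, so the solution is global, and it is nondecreasing. When we differentiate~$\int\psi(x-c(t))f$, the term~$-c'\int\psi'f$ cancels the contribution of the last term of~\eqref{psi-nonlinear}. By~\eqref{psi-linear}, what remains is
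\[
\ddt\int\psi(x-c(t))f\le\int\Big[2\psi\Big(\frac{x-c(t)}2\Big)-m\,\psi(x-c(t))\Big]f\le-\mu\int\psi(x-c(t))f.
\]
Dividing by~$\rho$ after integration, we obtain~$\int\psi(x-c(t))g(t)\le2\Psi e^{-\kappa(t-t_0)}$.

Finally, $u_+\le C(\psi(u)^{1/q}+\psi(u))$. Jensen's inequality then gives~$c'(t)\le C(\Psi^{1/q}+\Psi)e^{-\kappa(t-t_0)/q}$. So~$c(t)\le c+K(\Psi^{1/q}+\Psi)$ on~$[t_0,t_1)$, and the lemma follows.
\end{proof}

We define the asymptotic edges of the population, in~$[-\infty,+\infty]$, by
\[
x_+=\inf\{c:\ g(t)([c,\infty))\to0\},\qquad x_-=\sup\{c:\ g(t)((-\infty,c])\to0\}.
\]
They satisfy~$\inf I\le x_-\le x_+\le\sup I$.

\begin{lemma}\label{lem-edge}
Let~$J$ be an interval on which~$m$ is bounded and such that~$g(t)(J)\to1$. Let~$0<\kappa<1-\sup_Jm+\mu_+(c_0)$. There exist~$q,r,K$ such that, for all large~$t_0$ and all~$c\ge c_0$,
\begin{equation}\label{edge-bound}
x_+\le c+K(\Psi^{1/q}+\Psi),\qquad\Psi=\int\psi(x-c)g(t_0).
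\end{equation}
In particular~$x_+<+\infty$. Moreover, for every~$c>\max(x_+,c_0)$,
\begin{equation}\label{edge-decay}
\int_{x\ge c}(1+|x|^p)\,g(t)=O(e^{-\kappa t}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-basic}(ii), we may apply Lemma~\ref{lem-tail} from every large time~$t_0$, with~$t_1=\infty$, $\omega=1-\eps-\sup_Jm$ and~$\eps$ small. This gives~\eqref{edge-bound}, and also~\eqref{edge-decay} for some large~$c$. It follows that~$\int\psi(x-\widetilde c)g(t_0)\to0$ as~$t_0\to\infty$, for every~$\widetilde c>x_+$. Given~$c>\max(x_+,c_0)$, we apply Lemma~\ref{lem-tail} again, with a level~$\widetilde c$ strictly between these two numbers and with~$t_0$ large. This gives~\eqref{edge-decay}.
\end{proof}

\section{Long-time behaviour of the normalized population}\label{sec-longtime}

\subsection{A criterion for concentration}\label{sec-edge}

The next proposition shows that, under the conditions of Lemma~\ref{lem-edge}, an edge lying above~$c_0$ attracts all the mass.

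\begin{proposition}\label{prop-edge}
Let~$J$ be an interval on which~$m$ is bounded and such that~$g(t)(J)\to1$. Suppose that~$h:=\sup_Jm-\mu_+(c_0)<1$. Then~$x_+<+\infty$, and if~$x_+>c_0$, then~$g(t)\to\delta_{x_+}$ weakly.
\end{proposition}

\begin{proof}
Lemma~\ref{lem-edge} applies, so~$x_+<+\infty$. Suppose that~$x_+>c_0$, which forces~$h\ge0$, and that~$g(t)$ does not converge to~$\delta_{x_+}$. Then there are~$0<\eta<\min(\frac12,x_+-c_0)$ and times~$t_n\to\infty$ such that~$g(t_n)([x_+-\eta,\infty))\le1-\eta$. We set
\[
\eta_k=3^{-k}\eta,\qquad J_k=J\cap[x_+-\eta_k,\infty),\qquad u_k=\frac{f(J_k)}{f(J)}.
\]

If the midpoint of two traits belongs to~$J_k$, then either one of them exceeds~$x_++\eta_k$, or both are at least~$x_+-\eta_{k-1}$. So~$B_0[g](J_k)\le u_{k-1}^2+o(1)$ as~$t\to\infty$, while~$B_0[g](J)\to1$. The selection term contributes to~$u_k'$ the quantity~$u_k(1-u_k)$, multiplied by the mean of~$m$ on~$J\setminus J_k$ minus its mean on~$J_k$. This difference is at most~$h$. Hence, for~$k\ge1$,
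\[
u_k'\le u_{k-1}^2-u_k+hu_k(1-u_k)+o(1).
\]
The function~$u+hu(1-u)$ is nondecreasing on~$[0,1]$, and~$u_k\le u_{k-1}$. We deduce that
\[
u_k'+2u_k\le\Gamma(u_{k-1})+o(1),\qquad\text{where }\Gamma(u)=u^2+u+hu(1-u).
\]

The functions~$Y_k(\tau)=\limsup_nu_k(t_n+\tau)$ decrease to a limit~$Y$ as~$k\to\infty$. We integrate the last inequality from~$t_n$, and let~$n$ and then~$k$ tend to infinity. Fatou's lemma and dominated convergence give
\[
Y(\tau)\le(1-\eta)e^{-2\tau}+\int_0^\tau e^{-2(\tau-v)}\Gamma(Y(v))\,\d v.
\]
Equality holds here for the solution of~$z'=-(1-h)z(1-z)$ with~$z(0)=1-\eta$. As~$\Gamma$ is nondecreasing and Lipschitz, Gr\"onwall's lemma applied to~$(Y-z)_+$ gives~$Y\le z$. Since~$h<1$, we have~$z(\tau)\to0$.

Choose~$\theta\in(0,1)$ with~$4K\theta^{1/q}<1$, and then~$\tau$ and~$k$ with~$Y_k(\tau)<\theta$. We use~\eqref{edge-bound} with~$c=x_+-\eta_k$ and~$t_0=t_n+\tau$. By~\eqref{edge-decay}, the traits larger than~$x_++\eta_k$ contribute~$o(1)$ to~$\Psi$. Thus~$\limsup_n\Psi\le(2\eta_k)^q\theta$, and
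\[
x_+\le x_+-\eta_k+4K\theta^{1/q}\eta_k<x_+,
\]
which is a contradiction.
\end{proof}

\subsection{Decay of the centered moments}\label{sec-moments}

In this subsection we suppose that~$g(t)\to\delta_0$ weakly, that~$m(0)=0$ and that~$\Delta_p=\Delta_p(0)<1$. All inequalities are meant for large~$t$. Adapting a notation of~\cite{FT}, we say that~$w(t)\ge0$ \emph{has rate}~$[\kappa]^-$ if~$w=O(e^{-\kappa't})$ for all~$\kappa'<\kappa$. We say that it has this rate \emph{in mean} if~$\int_t^{t+1}w$ has it. For~$0<\delta\le1$, let
\[
T_\delta=\int_{|x|\ge\delta}(1+|m|)\,|x|^{\min(p,3)}g.
\]

\begin{proposition}\label{prop-moments}
The tail~$\int_{|x|\ge\delta}|x|^pg$ has rate~$[1-\Delta_p]^-$, and~$T_\delta$ has this rate in mean. The quantities~$M_2$, $|\xb|$ and~$W_p(g,\delta_0)^p$ have rate~$[\min(\frac12,1-\Delta_p)]^-$. If~$p\ge3$, then~$N_3$ has rate~$[\min(\frac34,1-\Delta_p)]^-$.
\end{proposition}

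\begin{proof}
The first claim is~\eqref{edge-decay} and its mirror image, with~$c_0=0$ and~$J$ a small neighborhood of~$0$.

The function~$\phi=|x|^p\mathbf 1_{|x|\ge\delta}$ satisfies~$\phi(\frac{x+x'}2)\le\phi(x)+\phi(x')$. Therefore
\[
\ddt\int\phi f+\int(m-\inf m)\phi f\le C\int\phi f.
\]
On~$[t,t+1]$, the mass~$\rho$ is comparable to~$\rho(t)$, by~\eqref{eq-g} and Lemma~\ref{lem-basic}(ii). Integrating over this interval gives the claim on~$T_\delta$.

We now know that~$W_p(g,\delta_0)\to0$ and~$\xb\to0$. Let~$L\ge1$ be a Lipschitz constant of~$m$ on~$[-1,1]$, and let~$0\le\beta\le\min(p,3)$. Splitting the integrals at~$|x|=1$, we find first~$|\mb-m(\xb)|\le LN_1+CT_1$, and then
\[
\int|m-\mb||y|^\beta g\le L\int_{|x|<1}|y|^{\beta+1}g+LN_1N_\beta+CT_1.
\]
With H\"older's inequality, this gives
\begin{align}
|\xb'|\le\int|m-\mb||y|g&\le C(M_2+T_1),\label{sel-1}\\
\int|m-\mb||y|^\beta g&\le C(N_3+T_1)\qquad\text{if }2\le\beta\le3\le p.\label{sel-3}
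\end{align}
Given~$\eps>0$, we may also split at a value~$\delta$ such that~$|m|\le\frac\eps2$ on~$[-\delta,\delta]$. This gives~$\int|m-\mb||y|^\beta g\le\eps N_\beta+CT_\delta$. By~\eqref{eq-moments},
\begin{equation}\label{ineq-M2}
M_2'\le-\big(\tfrac12-\eps\big)M_2+CT_\delta.
\end{equation}
The rate of~$M_2$ follows. The rate of~$|\xb|$ follows by integrating~\eqref{sel-1} over~$[t,\infty)$, and that of~$W_p^p$ from~$|x|^p\le x^2$ on~$[-1,1]$.

Now let~$p\ge3$. For real~$u,v$ we have
\[
|u+v|^3\le|u|^3+|v|^3+3uv(|u|+|v|)+3|u|v^2+3|v|u^2,
\]
as one checks by expanding~$\operatorname{sgn}(u)(u+v)^3$ when~$|v|\le|u|$. Since~$\int yg=0$, we obtain~$\int|y|^3B_0[g]\le\frac14N_3+M_2^{3/2}$. The motion of~$\xb$ contributes at most~$3|\xb'|M_2$ to~$N_3'$. Hence
\begin{equation}\label{ineq-N3}
N_3'\le-\big(\tfrac34-\eps\big)N_3+CM_2^{3/2}+CT_\delta,
\end{equation}
which gives the last claim.
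\end{proof}

The following lower bound replaces the smallness condition on the ratio of moments used in~\cite{FT}.

\begin{proposition}\label{prop-lower}
If~$g(0)$ is not a Dirac mass, then~$\liminf_{t\to\infty}e^{t/2}M_2(t)>0$.
\end{proposition}

\begin{proof}
We set
\[
\chi(x)=(1-4L|x|)_+,\qquad V(t)=\min_{c\in\R}\int(x-c)^2\chi^2g(t)\le M_2(t).
\]
By Lemma~\ref{lem-basic}(i), $V(t)>0$ for~$t>0$. If~$c=c(t)$ is the minimizer, then~$V'=\int(x-c)^2\chi^2\partial_tg$.

Since~$\chi$ is concave on its support, $\chi(\frac{x+x'}2)^2\ge\chi(x)\chi(x')$ for all~$x,x'$. Writing~$\int\chi g=1-\vartheta(t)$ and expanding the square, we get
\[
\int(x-c)^2\chi^2B_0[g]\ge\iint\Big(\frac{x+x'}2-c\Big)^2\chi(x)\chi(x')\,g(\d x)g(\d x')\ge\frac{1-\vartheta}2\int(x-c)^2\chi g.
\]
On the support of~$\chi$ we have~$\chi\ge(1+4L|x|)\chi^2$ and~$m\le L|x|$. So, as soon as~$\vartheta\le\frac12$,
\[
V'\ge\int(x-c)^2\chi^2\Big[\frac{1-\vartheta}2(1+4L|x|)-1-L|x|+\mb\Big]g\ge-\Big(\frac12+\frac\vartheta2+|\mb|\Big)V.
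\]
Finally, $\vartheta+|\mb|\le5L\int|x|g+T_1$, which is integrable at infinity by Proposition~\ref{prop-moments}.
\end{proof}

\subsection{Stability and instability of Dirac masses}

\begin{proof}[Proof of Theorem~\ref{thm-stability}]
We take~$a=0$ and~$m(0)=0$, and we use~$\R$ in place of~$I$.

(i) Fix~$0<\eps<\frac12$ with~$3\eps<1-\Delta_p(0)$, and~$J=[-\delta,\delta]$ on which~$|m|\le\eps$. For~$g(0)$ close to~$\delta_0$, let~$[0,t_1)$ be the largest interval of this form on which~$g(t)(J)\ge1-\eps$. By Lemma~\ref{lem-basic}(ii), Lemma~\ref{lem-tail} and its mirror image apply on~$[0,t_1)$, with~$c=c_0=0$, $\omega=1-2\eps$ and~$\kappa=\eps$. Here~$\Psi\le r^{q-p}W_p(g(0),\delta_0)^p$. So, for any~$\delta'\in(0,\delta]$, if~$W_p(g(0),\delta_0)$ is small enough,
\[
\int_{|x|\ge\delta'}(1+|x|^p)g(t)\le C_{\delta'}\,W_p(g(0),\delta_0)^p\,e^{-\eps t}\qquad\text{on }[0,t_1).
\]
By continuity this forces~$t_1=\infty$, and stability follows since~$\delta'$ is arbitrary.

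Moreover~$g(t)(J)\to1$, so~$x_+\in J$. Proposition~\ref{prop-edge} applies with~$c_0=-2\delta$, because~$h\le\eps+\Delta_p(0)<1$. Thus~$g(t)\to\delta_{x_+}$. Since~$\Delta_p(x_+)<1$, the convergence is exponential in~$W_p$ by Proposition~\ref{prop-moments}.

(ii) Choose~$x_0$ and~$\eps>0$ with~$m(x_0)+1+2\eps\le0$. As~$m$ is continuous and bounded below, $\mb\ge-\eps$ on some weak neighborhood of~$\delta_0$. While~$g$ stays in this neighborhood, \eqref{eq-g} gives~$\ddt g(\{x_0\})\ge\eps g(\{x_0\})$. The solution starting from~$(1-\theta)\delta_0+\theta\delta_{x_0}$ must therefore leave it, however small~$\theta>0$ is.

(iii) By~(ii) and by symmetry, we may suppose that~$m$ has a finite limit~$m_\infty<2^{1-p}-1$ at~$+\infty$. Assume that~$\delta_0$ is stable, and let~$\eps>0$ be small. There is~$\eta>0$ such that~$W_p(g(0),\delta_0)\le\eta$ implies, for all times,
\[
\mb\ge-\eps,\qquad g([-1,1])\ge1-\eps,\qquad\int|x|^pg\le1.
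\]
Fix an integer~$n$, and take~$g(0)=(1-\theta)\delta_0+\theta\delta_X$ with~$\theta X^p=\eta^p$. For~$X$ large, the intervals~$J_k=[2^{-k}X-1,2^{-k}X+1]$, $0\le k\le n$, are disjoint, and on~$J_k$ we have~$m\le m_\infty+\eps$ and~$x\ge2^{-k-1}X>1$. Since~$B_0[g](J_k)\ge2(1-\eps)g(J_{k-1})$, induction on~$k$ gives
\[
g(t)(J_k)\ge\theta\,e^{-(1+m_\infty+2\eps)t}\,\frac{(2(1-\eps)t)^k}{k!}.
\]
Therefore
\[
1\ge\int|x|^pg(t)\ge\Big(\frac\eta2\Big)^pe^{-(1+m_\infty+2\eps)t}\sum_{k=0}^n\frac{(2^{1-p}(1-\eps)t)^k}{k!}.
\]
Letting~$n\to\infty$ and then~$t\to\infty$ gives a contradiction when~$\eps$ is small.
\end{proof}

\subsection{Global convergence and stationary states}

\begin{proof}[Proof of Theorem~\ref{thm-global}(i)]
We set
\[
m_+(x)=\inf_{I\cap[x,\infty)}m\quad(x\le\sup I),\qquad m_-(x)=\inf_{I\cap(-\infty,x]}m\quad(x\ge\inf I).
\]
These functions are continuous and monotone, and we extend them to infinite arguments by their limits. By definition of~$H$, we have~$m\le H+\max(m_+,m_-)$ on~$I$. Let
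\[
\ell=\max\big(m_+(x_+),m_-(x_-)\big).
\]

We first check that~$\ell$ is finite. The value~$m_+(x_+)$ can be infinite only if~$x_+=+\infty$ and~$m\to+\infty$ at~$+\infty$. In that case~$\mu_+(c_0)\to+\infty$ as~$c_0\to+\infty$. If~$U$ is a bounded set carrying half of the initial mass, \eqref{duhamel} gives~$\rho(t)\ge\frac12\rho(0)e^{-t\sup_Um}$. Lemma~\ref{lem-tail}, with~$t_0=0$ and~$c_0$ large, then gives~$x_+<+\infty$, a contradiction. The same argument applies on the left.

Up to a reflection, we may assume that~$\ell=m_+(x_+)$ and~$x_+>-\infty$. Indeed, if~$x_+=-\infty$, then~$x_-=-\infty$ and~$m_+(x_+)=\inf_Im$, so that~$\ell=m_-(x_-)$ with~$x_-<+\infty$. The case~$x_-=+\infty$ is symmetric.

Let~$\eps>0$. By continuity and monotonicity, $\max(m_+,m_-)\le\ell+\eps$ on an interval~$J\subset I$ which is the trace on~$I$ of a neighborhood of~$[x_-,x_+]$ in~$[-\infty,+\infty]$. Then~$g(t)(J)\to1$ and~$\sup_Jm\le\ell+H+\eps$. Choose a real number~$c_0<x_+$ with~$m_+(c_0)\ge\ell-\eps$. We get
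\[
\sup_Jm-\mu_+(c_0)\le H+2\eps+2^{1-p},
\]
and the term~$2^{1-p}$ can be dropped if~$m$ is confining on~$I$. For~$\eps$ small, Proposition~\ref{prop-edge} shows that~$x_+$ is finite and that~$g(t)\to\delta_{x_+}$. The bound~$\Delta(x_+)\le1$ comes from Lemma~\ref{lem-basic}(iii).
\end{proof}

For the converse, we add a small immigration at the ends of a window, and we let the window react to the mean.

\begin{proof}[Proof of Theorem~\ref{thm-global}(ii)]
We may take~$x_1=0$. Let~$\mathcal P$ be the set of probability measures on~$[x_0,x_2]$, which is convex and weakly compact. Let~$\eps\in(0,1)$, and write~$\langle u\rangle=\min(1,u_+)$. For~$g\in\mathcal P$ with mean~$\xb$, set
\[
z_0=x_0\langle1+\xb/\eps\rangle,\qquad z_2=x_2\langle1-\xb/\eps\rangle,
\]
\[
\Phi(g)=g+\tau\Big[B_0[g]-(1+m-\mb)g+\eps\Big(\frac{\delta_{z_0}+\delta_{z_2}}2-g\Big)\Big].
\]
For a small fixed~$\tau>0$, the map~$\Phi$ sends~$\mathcal P$ into itself. Let~$\widetilde\Phi(g)$ be the image of~$\Phi(g)$ under the nearest point projection onto~$[z_0,z_2]$. The map~$\widetilde\Phi$ is weakly continuous, so it has a fixed point~$g_\eps$ by the Schauder--Tychonoff theorem.

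The measure~$g_\eps$ is supported in~$[z_0,z_2]$. Hence so is~$\Phi(g_\eps)$, the projection has no effect, and
\begin{equation}\label{eq-immigration}
(1+m-\mb+\eps)g_\eps=B_0[g_\eps]+\frac\eps2(\delta_{z_0}+\delta_{z_2}).
\end{equation}
If~$\xb\ge\eps$, then~$z_2=0$ and so~$\xb\le0$, which is absurd. By symmetry, $|\xb|<\eps$. Furthermore, we always have~$z_0=x_0$ or~$z_2=x_2$. Evaluating~\eqref{eq-immigration} at that point gives~$\mb<1+\eps+\max(m(x_0),m(x_2))$.

Any weak limit point~$g$ of~$g_\eps$ as~$\eps\to0$ therefore satisfies
\[
B_0[g]=(1+m-\mb)g,\qquad\xb=0,\qquad\mb\le1+\max(m(x_0),m(x_2))<m(0).
\]
The last two properties show that~$g$ is not a Dirac mass. The first shows that~$f(t)=e^{(1-\mb)t}g$ solves~\eqref{model}.
\end{proof}

\section{Convergence to a self-similar profile}\label{sec-profile}

We work with the centered Fourier transform~$G(t,\xi)=\int e^{-i\xi y}g(t)$. Let~$E(u)=e^{-iu}-1+iu$. From~\eqref{eq-g} and~\eqref{eq-moments},
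\begin{equation}\label{eq-G}
\partial_tG=G(t,\tfrac\xi2)^2-G+R,\qquad R=-\int(m-\mb)E(\xi y)\,g+i\xi\xb'(G-1).
\end{equation}
We compare~$G$ with~$G_\infty(t,\xi)=\widehat{\gamma_\infty}(\sqrt{M_2(t)}\,\xi)$. Using the formula for~$\widehat{\gamma_\infty}$ and the equation for~$M_2$, we find
\begin{equation}\label{eq-Ginf}
\partial_tG_\infty=G_\infty(t,\tfrac\xi2)^2-G_\infty+\frac\Sigma2\,\xi^2e^{-\sqrt{M_2}|\xi|}.
\end{equation}
We set
\[
D(t)=\sup_{\xi\ne0}\frac{|G-G_\infty|}{|\xi|^s}=M_2^{s/2}\,d_s(\gamma,\gamma_\infty).
\]
This quantity controls the mass far from the mean. Indeed, $\widehat{\gamma_\infty}(\xi)=1-\frac12\xi^2+O(|\xi|^3)$, so the real part of~$G-G_\infty$ at~$\xi=1$ equals~$\int(\cos y-1+\frac12y^2)g+O(M_2^{3/2})$. The integrand is nonnegative, and comparable to~$y^2$ for~$|y|\ge\delta$. Hence, for every~$\delta>0$,
\begin{equation}\label{D-lower}
\int_{|y|\ge\delta}y^2g\le C_\delta\big(D+M_2^{3/2}\big).
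\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-profile}]
We take~$a=0$ and~$m(0)=0$.

(i) By~\eqref{sel-3} and Proposition~\ref{prop-moments}, $e^{t/2}|\Sigma|$ is integrable at infinity. So~$e^{t/2}M_2$ converges, by~\eqref{eq-moments}. Its limit is positive by Proposition~\ref{prop-lower}.

The difference between the source terms of~\eqref{eq-G} and~\eqref{eq-Ginf} is
\[
-\int(m-\mb)\Big(E(\xi y)+\frac{\xi^2y^2}2\Big)g+\frac\Sigma2\,\xi^2\big(1-e^{-\sqrt{M_2}|\xi|}\big)+i\xi\xb'\int E(\xi y)g.
\]
We use the bounds~$|E(u)+\frac12u^2|\le|u|^s$, $1-e^{-|u|}\le|u|^{s-2}$ and~$|E(u)|\le2|u|^{s-1}$. For large~$t$ we have~$M_2\le1$, and so~$N_{s-1}\le\sqrt{M_2}$. Since~$M_2^{3/2}\le N_3$, estimates~\eqref{sel-1} and~\eqref{sel-3} show that the difference is at most~$C|\xi|^s(N_3+T_1)$ in modulus.

On the other hand, $|G(t,\frac\xi2)^2-G_\infty(t,\frac\xi2)^2|\le2^{1-s}D|\xi|^s$, and~$D$ is locally bounded because~$p\ge3$. Duhamel's formula and Gr\"onwall's lemma give, for~$t\ge t_0$ and~$t_0$ large,
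\[
D(t)\le e^{-(1-2^{1-s})(t-t_0)}D(t_0)+C\int_{t_0}^te^{-(1-2^{1-s})(t-\tau)}(N_3+T_1)(\tau)\,\d\tau.
\]
Now~$N_3+T_1$ has rate~$[\min(\frac34,1-\Delta_p)]^-$ in mean, and~$1-2^{1-s}<\frac34$. So~$D=O(e^{-(1-2^{1-s})t})$ if~$\Delta_p<2^{1-s}$, and otherwise~$D$ has rate~$[1-\Delta_p]^-$. Dividing by~$M_2^{s/2}$, which is comparable to~$e^{-st/4}$, gives the two upper bounds.

If~$\Delta_p=\Delta\ge2^{1-s}$, then~$1-\Delta<\frac34$. We apply~\eqref{far-lower} at points~$x_0\ne0$ where~$m$ is close to its infimum. With~\eqref{D-lower}, this gives~$D\ge e^{-(1-\Delta)t-o(t)}$, which proves the equality case.

(ii) Suppose that~$d_s(\gamma,\gamma_\infty)$ is bounded for large~$t$. Then~$|\widehat\gamma(t,\xi_0)|\le1-\frac14\xi_0^2$ for some small fixed~$\xi_0>0$. But~$|\widehat\gamma(t,\xi_0)|=|\widehat g(t,\xi_0/\sqrt{M_2})|$, and~$\widehat g\to1$ locally uniformly. This forces~$M_2\to0$, and then~$\xb\to0$.

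By~\eqref{D-lower}, $\int_{|x|\ge\delta}y^2g\le CM_2^{s/2}$ for each~$\delta>0$ and large~$t$. As~$m$ is continuous and bounded below, it follows that~$\int y^2mg\ge-o(M_2)$. Hence~$M_2'\le(-\frac12+\mb+o(1))M_2$. Moreover~$\int_0^t\mb=o(t)$, by Lemma~\ref{lem-basic}(iii). So~$M_2\le e^{-t/2+o(t)}$, and
\[
g(t)(\{|x|\ge\delta\})\le e^{-st/4+o(t)}.
\]
Comparison with~\eqref{far-lower} gives~$1+m(x_0)\ge\frac s4$ for all~$x_0\in I\setminus\{0\}$, that is, $\Delta\le1-\frac s4$.
\end{proof}

\section{Asymptotic profiles beyond the threshold~$\frac12$}\label{sec-beyond}

In this section~$\alpha\in(1,2]$, $\lambda=1-2^{1-\alpha}$ and~$\theta=\frac54$. The proof of Theorem~\ref{thm-beyond} has two parts. We first show that the behavior of~$1-G$ at fixed frequencies determines the profile at the scale of the bulk. We then compute this behavior.

\subsection{Propagation along dyadic frequencies}

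The concave function~$s\mapsto\lambda_s$ vanishes at~$2$ and~$3$, so~$\lambda_\alpha\le0$. In other words, $\lambda/\alpha\le\frac14$. The strictly concave function~$s\mapsto1-2^{1-s}-\lambda s/\alpha$ thus vanishes at~$\alpha$ and is nonnegative at~$3$. Evaluating it at~$\alpha\theta$ and at~$\frac52$, we get
\begin{equation}\label{gaps}
1-2^{1-\alpha\theta}>\lambda\theta,\qquad 1-2^{-3/2}>\frac{5\lambda}{2\alpha}.
\end{equation}

\begin{lemma}\label{lem-F}
There is a unique Laplace transform~$F$ of a probability measure on~$[0,\infty)$ which solves~\eqref{eq-F} and satisfies~$|F(z)-1+z|\le C|z|^\theta$ for~$\operatorname{Re}z\ge0$. It also satisfies~$|F'(z)+1|\le C|z|^{\theta-1}$. If~$\alpha=2$, then~$F(\xi^2/2)=\widehat{\gamma_\infty}(\xi)$.
\end{lemma}

\begin{proof}
For bounded functions, \eqref{eq-F} is equivalent to~$F=\mathcal TF$, where
\[
\mathcal TF(z)=\int_0^\infty e^{-\tau}F(2^{-\alpha}e^{\lambda\tau}z)^2\,\d\tau.
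\]
This map preserves Laplace transforms of probability measures. On functions bounded by~$1$, it contracts the distance~$\sup|F_1-F_2|/|z|^\theta$ by the factor~$2^{1-\alpha\theta}/(1-\lambda\theta)$, which is less than~$1$ by~\eqref{gaps}. The function~$e^{-z}$ is at finite distance from its image, because~$2^{1-\alpha}=1-\lambda$. Its iterates therefore converge to the required~$F$.

Inserting the expansion of~$F$ in the right-hand side of~\eqref{eq-F} gives the bound on~$F'$. For~$\alpha=2$, the function~$\widehat{\gamma_\infty}(\sqrt{2z})=1-z+O(z^{3/2})$ solves~\eqref{eq-F} on~$[0,\infty)$, so it coincides with~$F$ there.
\end{proof}

\begin{proposition}\label{prop-cascade}
Let~$n$ be a positive~$C^1$ function on~$[0,\infty)$ with~$n'/n\to-\lambda$. Let~$\Theta$ be continuous, with~$\operatorname{Re}\Theta\ge0$ and~$\Theta(2\xi)=2^\alpha\Theta(\xi)$. Suppose that~$|R(t,\xi)|\le Cn(t)|\xi|$ for large~$t$, and that for every~$\xi$,
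\begin{equation}\label{hyp-cascade}
\lim_{t\to\infty}\frac{1-G(t,\xi)}{n(t)}=u(\xi),\qquad\lim_{k\to\infty}2^{-\alpha k}u(2^k\xi)=\Theta(\xi).
\end{equation}
Then there is a scale~$\sigma(t)$ with the properties stated in Theorem~\ref{thm-beyond}.
\end{proposition}

\begin{proof}
For a sequence of functions~$Z_k(t)$, we write~$\mathcal LZ_k=Z_k'+Z_k-2Z_{k-1}$.

\emph{Step 1: the linear chain.} Let~$A_0=n$, and for~$k\ge1$ let~$\mathcal LA_k=0$ with~$A_k(0)=0$. Then
\[
A_k(t)=\int_0^tP_k(t-\tau)n(\tau)\,\d\tau,\qquad P_k(t)=\frac{2^kt^{k-1}e^{-t}}{(k-1)!}.
\]
We claim that, as~$t\to\infty$ and uniformly for~$1\le k\le\frac25t$,
\begin{equation}\label{ratios}
\frac{A_k'}{A_k}\to-\lambda,\qquad\frac{A_{k-1}}{A_k}\to2^{-\alpha}.
\end{equation}
In this range of~$k$, we have~$e^\tau(1-\tau/t)^{2t/5}\le P_k(t-\tau)/P_k(t)\le e^\tau$. Since~$\lambda\le\frac12$, the integral~$\int_0^\infty e^{3\tau/5}n(\tau)\,\d\tau$ diverges. By Fatou's lemma, $A_k/P_k\to\infty$ uniformly. On the other hand,
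\[
A_k'+\lambda A_k=P_k(t)n(0)+\int_0^tP_k(t-\tau)(n'+\lambda n)(\tau)\,\d\tau,
\]
so~$|A_k'+\lambda A_k|\le\eps A_k+C_\eps P_k$ for every~$\eps>0$. This proves the first limit. The second follows from~$\mathcal LA_k=0$.

\emph{Step 2: an approximate solution.} Fix~$\zeta\in\R$, and let~$z_k=\Theta(\zeta)A_k(t)$. From~$\mathcal Lz_k=0$ and~\eqref{eq-F},
\[
\ddt F(z_k)+F(z_k)-F(z_{k-1})^2=2\int_{2^{-\alpha}z_k}^{z_{k-1}}\big(F'(z_k)-F(z)F'(z)\big)\,\d z.
\]
By Lemma~\ref{lem-F} the integrand is~$O(A_k^{\theta-1})$, and by~\eqref{ratios} the segment has length~$o(A_k)$. Let~$Z_k=|G(t,2^k\zeta)-F(z_k)|$. As~$|G|\le1$ and~$|F|\le1$, equation~\eqref{eq-G} gives
\begin{equation}\label{ineq-Z}
\mathcal LZ_k\le C_02^kn+o(1)A_k^\theta,
\end{equation}
uniformly for~$1\le k\le\frac25t$.

\emph{Step 3: comparison.} For large~$t$ and~$1\le k\le\frac25t$, relations~\eqref{ratios} and~\eqref{gaps} give a constant~$c>0$ such that
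\[
\mathcal L(A_k^\theta)\ge cA_k^\theta,\qquad\mathcal L(2^kn)=2^kn'\le-\tfrac\lambda2\,2^kn,\qquad A_k\ge2^{(1+\alpha)k/2}\,n.
\]
Furthermore, $Q_k=2^{5k/2}e^{-(1-2^{-3/2})t}$ satisfies~$\mathcal LQ_k=0$. It is at least~$1$ at~$t=\frac52k$, because~$1-2^{-3/2}<\log2$.

Fix~$\eps>0$ and set~$C_1=2C_0/\lambda$. Choose~$k_0\ge1$ so large that
\[
C_12^{k_0}\le\eps2^{(1+\alpha)k_0/2},\qquad|2^{-\alpha k_0}u(2^{k_0}\zeta)-\Theta(\zeta)|<\eps.
\]
For~$t_0$ large, consider on the region~$\{t\ge t_0,\ k_0\le k\le\frac25t\}$ the barrier
\[
S_k=\eps(2A_k+A_k^\theta)-C_12^kn+2e^{t_0}Q_k\ \ge\ \eps A_k+2e^{t_0}Q_k.
\]
It has the following three properties.
\begin{itemize}
\item By~\eqref{ineq-Z}, $\mathcal LZ_k\le\mathcal LS_k$ in the region.
\item By~\eqref{hyp-cascade} and~\eqref{ratios}, $Z_{k_0}/A_{k_0}\to|2^{-\alpha k_0}u(2^{k_0}\zeta)-\Theta(\zeta)|<\eps$. So~$Z_{k_0}\le S_{k_0}$ for~$t\ge t_0$.
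\item A level~$k>k_0$ enters the region at time~$\max(t_0,\frac52k)$. At that time~$Q_k\ge e^{-t_0}$, so~$Z_k\le2\le S_k$.
\end{itemize}
By induction on~$k$, we obtain~$Z_k\le S_k$ in the whole region.

\emph{Step 4: the scale.} Let~$k(t)$ be the smallest~$k$ such that~$A_k(t)\ge1$. By~\eqref{ratios}, $\log A_k(t)=\alpha k\log2-\lambda t+o(t)$ uniformly for~$k\le\frac25t$. Since~$\frac\lambda{\alpha\log2}\le\frac1{4\log2}<\frac25$, it follows that
\[
k(t)=\frac{\lambda t}{\alpha\log2}+o(t),\qquad1\le A_{k(t)}(t)\le5\quad\text{for large }t.
\]
The second inequality of~\eqref{gaps} gives~$Q_{k(t)}(t)\to0$. Hence~$\limsup Z_{k(t)}(t)\le C\eps$ for every~$\eps$, that is,
\[
G(t,2^{k(t)}\zeta)-F\big(A_{k(t)}(t)\Theta(\zeta)\big)\to0.
\]
This convergence is locally uniform in~$\zeta$, by L\'evy's continuity theorem applied along subsequences on which~$A_{k(t)}(t)$ converges.

We set~$\sigma(t)=2^{-k(t)}A_{k(t)}(t)^{1/\alpha}=e^{-\lambda t/\alpha+o(t)}$. The substitution~$2^{k(t)}\zeta=\xi/\sigma(t)$ gives~\eqref{eq-limit}. Finally, \eqref{ratios} shows that~$k(t+\tau)-k(t)$ is bounded for each~$\tau$, and then that~$\sigma(t+\tau)/\sigma(t)\to e^{-\lambda\tau/\alpha}$.
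\end{proof}

\subsection{The descendants of the fittest trait}

We now work under the hypotheses of Theorem~\ref{thm-beyond}, with~$a=0$, $m(0)=0$ and~$b>0$. Thus~$m(b)=-\Delta$ and~$\Delta_p=\Delta$. The growth condition gives~$T_\delta\le C\int_{|x|\ge\delta}|x|^pg$. It also ensures that~$\mb$ and~$\Sigma$ are continuous in time. By Proposition~\ref{prop-moments}, $\mb\to0$ exponentially fast. We define
\[
\nu=\sum_{k\ge0}w_k\,\delta_{2^{-k}b},\qquad w_0=1,\qquad\big(\Delta+m(2^{-k}b)\big)w_k=2w_{k-1}.
\]
Since~$2/\Delta=2^\alpha$ and~$m$ is Lipschitz near~$0$, the sequence~$2^{-\alpha k}w_k$ has a limit~$w\in(0,\infty)$. By construction, for every~$\phi$ for which the sums converge,
\begin{equation}\label{eq-nu}
\int(\Delta+m)\phi\,\nu=2\int\phi(x/2)\,\nu.
\end{equation}

\begin{lemma}\label{lem-far}
Let~$U=[\frac34b,2b]$ and~$n(t)=g(t)(U)$. Then~$n'/n\to-\lambda$, and~$g/n\to\nu$ vaguely on~$\R\setminus\{0\}$. Moreover~$\int_{x\notin[-1,2b]}|x|^pg=o(n)$, and~$T_\delta=O(n)$ for every~$\delta$.
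\end{lemma}

\begin{proof}
Call a quantity negligible if it is~$O(e^{-(\lambda+\eps)t})$ for some~$\eps>0$. By~\eqref{far-lower}, $n\ge e^{-\lambda t-o(t)}$, so negligible quantities are~$o(n)$. For every~$\delta>0$, the quantities
\[
\int_{x\le-\delta}|x|^pg,\qquad\int_{x\ge b+\delta}|x|^pg,\qquad g(\{|x|\ge\delta\})^2
\]
are negligible. For the first two, this follows from Lemma~\ref{lem-edge}, because~$m$ is confining and~$b$ is its only minimizer. For the third, it follows from Proposition~\ref{prop-moments}. Therefore
\[
B_0[g](U)\le2g\big([\tfrac54b,\infty)\big)+g\big([\tfrac14b,\infty)\big)^2
\]
is negligible too.

If~$V$ is an open neighborhood of~$b$, then~$1+m-\mb\ge\lambda+\eps$ on~$(U\cap I)\setminus V$ for some~$\eps>0$ and large~$t$. By~\eqref{eq-g}, $g(U\setminus V)$ is negligible. Hence the restriction of~$g/n$ to~$U$ tends to~$\delta_b$, and~\eqref{eq-g} gives~$n'/n\to-\lambda$. This proves the vague convergence on~$(-\infty,0)$ and on~$(\frac34b,\infty)$.

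Suppose that it holds on~$(\beta,\infty)$, with~$0<\beta\le\frac34b$. Let~$\phi$ be continuous with compact support in~$(\frac\beta2,b)$, and let~$\delta$ be small. In~$\int\phi B_0[g]$, the pairs of parents with~$|x|,|x'|\ge\delta$ give a negligible contribution. In every other contributing pair, one parent lies in~$(-\delta,\delta)$ and the other in a fixed compact subset of~$(\beta,\infty)$. Since~$g\to\delta_0$, we get
\[
\frac1n\int\phi\,B_0[g]\to2\int\phi(x/2)\,\nu.
\]
We insert this in Duhamel's formula,
\[
g(t)=e^{-\int_1^t(1+m-\mb)}g(1)+\int_0^{t-1}e^{-\int_{t-v}^t(1+m-\mb)}B_0[g(t-v)]\,\d v.
\]
On the support of~$\phi$ we have~$1+m\ge\lambda+2\eps$ for some~$\eps>0$. The ratio~$n(t-v)/n(t)$ tends to~$e^{\lambda v}$ and is at most~$Ce^{(\lambda+\eps)v}$. By dominated convergence and~\eqref{eq-nu},
\[
\frac1n\int\phi\,g\to2\int\Big(\frac\phi{\Delta+m}\Big)(x/2)\,\nu=\int\phi\,\nu.
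\]
So the convergence holds on~$(\frac\beta2,\infty)$, and by induction on~$(0,\infty)$. The bound on~$T_\delta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-beyond}]
We check the hypotheses of Proposition~\ref{prop-cascade}, after shifting the origin of time to~$t=1$. By~\eqref{eq-G} and~\eqref{sel-1}, $|R|\le C|\xi|(M_2+T_1)$.

\emph{Case $\Delta>\frac12$.} Here~$\lambda<\frac12$, so~\eqref{ineq-M2} and Lemma~\ref{lem-far} give~$M_2=O(n)$. In particular~$|R|\le Cn|\xi|$. The region~$|x|<\delta$ contributes at most~$(L\delta+|\mb|)M_2$ to~$\Sigma$. Therefore, using~\eqref{eq-nu} with~$\phi=x^2$,
\[
\frac\Sigma n\to\int x^2m\,\nu=-\Big(\frac12-\lambda\Big)\int x^2\nu.
\]
The last integral is finite because~$\alpha<2$. Since~$(M_2/n)'=-(\frac12+n'/n)M_2/n-\Sigma/n$, we deduce that~$M_2/n\to\int x^2\nu$.

The measures~$y^2g/n$ thus converge to~$x^2\nu$ vaguely outside~$0$, and their masses converge to its mass. So they converge against all bounded continuous functions. As~$E(\xi y)/y^2$ is bounded and continuous,
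\[
\frac{1-G(t,\xi)}{n(t)}=-\frac1n\int E(\xi y)g\to u(\xi):=-\sum_{k\ge0}w_kE(2^{-k}b\xi).
\]
We have~$|E(v)|\le2\min(|v|,v^2)$ and~$1<\alpha<2$. By dominated convergence, $2^{-\alpha k}u(2^k\xi)\to w\,\Theta(\xi)$. Proposition~\ref{prop-cascade} applies with~$wn$ in place of~$n$.

\emph{Case $\Delta=\frac12$.} Now~$M_2^{3/2}$ has rate~$[\frac34]^-$, so it is~$o(n)$, and~\eqref{ineq-N3} gives~$N_3=O(n)$. On the other hand~$\int x^2\nu=\infty$, so~$M_2/n\to\infty$ by Lemma~\ref{lem-far}. Hence~$N_3+T_1=o(M_2)$. With~\eqref{eq-moments} and~\eqref{sel-3}, this gives
\[
\frac{M_2'}{M_2}\to-\frac12,\qquad\frac{1-G(t,\xi)}{M_2}\to\frac{\xi^2}2,\qquad|R|\le CM_2|\xi|.
\]
Proposition~\ref{prop-cascade} applies with~$M_2$ in place of~$n$.
\end{proof}

\begin{remark}\label{rk-types}
Let~$\Delta>\frac12$. Since~$\sigma(t+\tau)/\sigma(t)\to e^{-\lambda\tau/\alpha}$, every law with Fourier transform~$F(\sigma^\alpha\Theta(\xi/\sigma))$, $\sigma\in[1,2)$, is a limit point of the rescaled solution. These laws are centered and nondegenerate. Suppose that the law with parameter~$\sigma$ is the dilation by~$r>0$ of the law with parameter~$\widetilde\sigma$. Replacing~$\xi$ by~$2^{-k}\xi$ and letting~$k\to\infty$ gives~$\sigma^\alpha\Theta(\xi/\sigma)=\widetilde\sigma^\alpha\Theta(r\xi/\widetilde\sigma)$. Comparing the masses and the positions of the atoms of the two L\'evy measures gives~$r=1$ and~$\sigma=\widetilde\sigma$. By the convergence of types theorem, no choice of centering and scale makes~$g(t)$ converge to a nondegenerate law.
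\end{remark}

\end{document}
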